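# Photon Creation in Stochastic Spacetimes: Blueshift, Saturation and the Threshold of Amplification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study photon creation in Robertson-Walker universes whose metric fluctuates in both space and time, to all orders in the fluctuations. Such fluctuations blueshift photons out of the band where pairs are created, and this can remove the exponential instability familiar from homogeneous noise. In the flat universe with a white-noise optical index, the mean occupation of every mode is bounded uniformly in time and in the noise strength. In the closed universe with smooth fluctuations of any strength, the spectral radius of one positive matrix decides whether the mean photon number grows linearly or exponentially. For weak noise we express this threshold through the power spectrum, and compute it exactly in an example.

## I. Introduction

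A time-dependent metric that is not conformally flat creates photons [1]. Hu and Shiokawa [2] treated metric fluctuations as a random medium. For spatially homogeneous white noise they mapped each mode onto a one-dimensional localization problem and obtained an exponentially growing particle number. They expected similar behavior when the fluctuations depend on both space and time.

Later work has supported this expectation. Exponential growth under homogeneous noise is established for preheating [3,4] and for time-varying dielectrics [5]. Zanchin, Maia, Craig and Brandenberger [6] argued, by applying Furstenberg's theorem to finitely many modes, that an inhomogeneous random mass cannot lower the growth exponent. Creation by general inhomogeneous metrics is known to second order in the perturbation [7,8]. That order contains neither stimulated emission nor rescattering, so it does not determine the long-time behavior.

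In this paper we determine that behavior, and find that the expectation of [2] holds only above a threshold. Inhomogeneous noise raises photon frequencies by Fermi acceleration [9], while smooth noise creates pairs mainly at low frequency. A photon can therefore escape before it stimulates another pair. The closest precedent we know is deterministic: in the resonant one-dimensional cavity of Dodonov and Klimov [10], intermode coupling keeps the growth of the photon number polynomial.

Section II defines the photon number. In Sec. III we let the white-noise index of [2] depend on space and prove the bound $\langle n_k\rangle\le q_*/k$, where $q_*$ is a characteristic wavenumber of the noise. Section IV classifies the growth laws for smooth fluctuations of any tensor type and strength. Section V locates the threshold for weak noise and shows that index noise with a non-increasing temporal spectrum lies below it. Section VI discusses the scope of the results.

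## II. Electromagnetic Waves and Photons in a Fluctuating Universe

### A. The equivalent medium

Consider

$$ds^2=a^2\left[-d\eta^2+h_{ij}(\eta,x)\,dx^idx^j\right],\tag{2.1}$$

where $h$ fluctuates about the flat metric or the metric of the unit three-sphere, denoted $\bar h$. Vector operations refer to $\bar h$. Maxwell's equations are those of a medium with $\epsilon^{ij}=\mu^{ij}=(\det h/\det\bar h)^{1/2}h^{ij}$ [11], and $a$ drops out. With $M=\epsilon^{-1}=1+m$ and $F=(D+iB)/\sqrt2$ they read

$$i\partial_\eta F=\operatorname{curl}(MF),\qquad \operatorname{div}F=0.\tag{2.2}$$

We speak of *index noise* when $m=\phi(\eta,x)$ is a scalar, as in [2].

If $\phi$ depends only on $\eta$, a change of time variable removes it and no photons are created. The growth found in [2] for this case comes from neglecting derivatives of the index in the wave equation. Homogeneous amplification requires an anisotropic metric, a mass, or $\epsilon\ne\mu$. For index noise the dependence on space is thus essential.

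### B. Photon number

Let $P$ project onto divergence-free fields and let $Q=1-P$. On the range of $P$ put $C=\operatorname{curl}$, $\Omega=|C|$, $J=\operatorname{sgn}C$ and $\Pi_\pm=(1\pm J)/2$. The amplitude $\psi=\Omega^{-1/2}F$ obeys

$$i\partial_\eta\psi=(C+JV)\psi,\qquad V=\Omega^{1/2}Pm\,\Omega^{1/2}.\tag{2.3}$$

Since $V$ is symmetric, the propagator satisfies

$$S^*JS=SJS^*=J,\tag{2.4}$$

which is conservation of helicity [12].

The canonical commutators are $[\psi,\psi^\dagger]=J$ and $[\psi,\psi]=0$. Thus $\Pi_+\psi$ annihilates photons of one helicity and $\Pi_-\psi$ creates photons of the other. The symmetrized vacuum covariance $\frac12$ evolves into $\frac12SS^*$. Starting from the vacuum, the occupation of a normalized mode $f$ of definite helicity and the total photon number are given by

$$2n_f+1=\|S^*f\|^2,\qquad N=\tfrac12\operatorname{Tr}(SS^*-1).\tag{2.5}$$

Angle brackets will denote averages over the noise.

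## III. Flat Universe with White Metric Stochasticity: Saturation

### A. The exact kinetic equation

Take $\phi=\sum_\alpha\phi_\alpha(x)\dot W_\alpha(\eta)$, with real $\phi_\alpha$ and independent Brownian motions $W_\alpha$, in the Stratonovich sense. Assume

$$\sum_\alpha\phi_\alpha(x)\phi_\alpha(y)=\int e^{i\mathbf q\cdot(x-y)}\mu(d^3q),$$

where $\mu$ is isotropic, its moments $\mu_p=\int q^p\,d\mu$ are finite, and $\mu_2>0$.

Since $\sum\phi_\alpha^2=\mu_0$ and $\sum\phi_\alpha\nabla\phi_\alpha=0$, we have $\sum\operatorname{curl}\phi_\alpha\operatorname{curl}\phi_\alpha=\mu_0C^2$. The Itô form of (2.3) is therefore

$$d\psi=-\left(iC+\tfrac12\mu_0C^2\right)\psi\,d\eta-i\sum_\alpha JV_\alpha\psi\,dW_\alpha .\tag{3.1}$$

We solve it by the Wiener chaos series, as in [13]. Thus $S=\sum_pS_p$, where $S_0(\eta)=e^{-(iC+\mu_0C^2/2)\eta}$ and

$$S_{p+1}(\eta)=-i\sum_\alpha\int_0^\eta S_0(\eta-s)JV_\alpha S_p(s)\,dW_\alpha(s).$$

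Terms of different order are uncorrelated.

For a function $w(k)\ge0$, homogeneity and isotropy give $\sum V_\alpha w(\Omega)V_\alpha=(\mathcal Gw)(\Omega)$, with

$$\mathcal Gw(k)=k\int\mu(d^3q)\,k'w(k')\,\frac{1+\cos^2\theta}{2}.\tag{3.2}$$

Here $k'=|\mathbf k+\mathbf q|$, and $\theta$ is the angle between $\mathbf k$ and $\mathbf k+\mathbf q$. By the Itô isometry, $\langle S_pw(\Omega)S_p^*\rangle=u_p(\eta,\Omega)$, where

$$u_0=e^{-\mu_0k^2\eta}w,\qquad u_{p+1}(\eta)=\int_0^\eta e^{-\mu_0k^2(\eta-s)}\,\mathcal Gu_p(s)\,ds.\tag{3.3}$$

Reversing the order of the time intervals shows that $\langle S_p^*wS_p\rangle$ gives the same functions. The sum $u=\sum u_p$ solves $\partial_\eta u=\mathcal Lu$, with $\mathcal L=\mathcal G-\mu_0k^2$. For $w=1$ it equals $2\langle n_k\rangle+1$.

Induction on the partial sums of (3.3) gives a comparison principle: for $c\ge0$,

$$\mathcal Lw\le cw\quad\Longrightarrow\quad u(\eta)\le e^{c\eta}w.\tag{3.4}$$

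Using $\int k'\cos\theta\,d\mu=\mu_0k$ and $k'\sin\theta=q_\perp$, we find

$$\mathcal L1=\frac k2\int k'(1-\cos\theta)^2d\mu,\qquad \mathcal L\frac1k=-\frac k2\int\sin^2\theta\,d\mu,\qquad \mathcal Lk=\frac23\mu_2k.\tag{3.5}$$

Also $\mathcal Lk^3\le\frac{10}3\mu_2k^3+\mu_4k$. By (3.4) the series converges in mean square for fields $F$ in $H^1$. Itô's formula then applies and confirms that helicity is conserved.

The first identity in (3.5) describes pair creation. The second says that the mean square vector potential decreases. The third says that the mean energy of a classical wave grows as $e^{2\mu_2\eta/3}$.

### B. A bound for all times

We now show that a multiple of the second identity dominates the first. Let a bar denote the average over directions of $\mathbf q$, and put $z=k/q$. The averaging measure is $k'dk'/2kq$ on $[|k-q|,k+q]$, and $1-\cos\theta=[q^2-(k'-k)^2]/2kk'$. Integration gives

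$$\overline{k'(1-\cos\theta)^2}=q\times\begin{cases}\frac43-2z+\frac45z^2,&z\le1,\\[2pt] \frac{2}{15}z^{-3},&z\ge1.\end{cases}\tag{3.6}$$

Both expressions are at most $\frac43q/(1+z^2)$. For $z\le1$ this follows from $z^2\le z$ and $1/(1+z^2)\ge1-z/2$.

The Cauchy-Schwarz inequality gives

$$\overline{\sin^2\theta}=\overline{q_\perp^2/k'^2}\ \ge\ \frac{\big(\overline{q_\perp^2}\big)^2}{\overline{q_\perp^2k'^2}}=\frac23\,\frac{q^2}{k^2+q^2}.\tag{3.7}$$

Set $q_*=\mu_3/\mu_2$. Then

$$\mathcal L\Big(1+\frac{2q_*}{k}\Big)\le\frac{2k}3\int\frac{q^2(q-q_*)}{k^2+q^2}\,d\mu\le\frac{2k}{3(k^2+q_*^2)}\int q^2(q-q_*)\,d\mu=0.$$

The middle inequality holds pointwise, for either sign of $q-q_*$. Since $1\le1+2q_*/k$, Eq. (3.4) yields our first result.

**Result 1.** *For every time, wavenumber and noise strength,*

$$\langle n_k(\eta)\rangle\le\frac{q_*}{k},\qquad q_*=\frac{\mu_3}{\mu_2}.\tag{3.8}$$

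Rescaling the noise does not change $q_*$.

The dependence on $k$ is sharp at long wavelengths. Helicity conservation gives $u\ge1$ for $w=1$. Inserting this into the sum of (3.3) gives

$$\langle n_k\rangle\ge\big(1-e^{-\mu_0k^2\eta}\big)\frac{\mathcal L1}{2\mu_0k^2}.$$

By (3.6), the last factor is asymptotic to $\mu_1/(3\mu_0k)$ as $k\to0$. For noise with a single wavenumber this is one third of the upper bound.

## IV. Closed Universe with Smooth Metric Stochasticity: The Threshold

White noise is an idealization, and it creates infinitely many photons in total at high frequency. We now take smooth Lorentzian metrics on the three-sphere, with $m$ a general symmetric tensor. We assume the following.

1. Time is divided into intervals of length $\tau$. The restrictions of $m$ to these intervals, called pulses, are independent and identically distributed.
2. Each pulse vanishes in a fixed neighborhood of the ends of its interval. Its derivatives of each order have nonrandom bounds, and $M\ge c>0$.
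3. The distribution of a pulse is invariant under $SO(4)$.
4. A pulse changes the frequency of light rays with positive probability.

No smallness is assumed. Let $S$ be the propagator of one pulse and $N_t$ the photon number after $t$ pulses.

### A. The exact kinetic equation

The eigenvalues of $C$ are $\nu=\pm2,\pm3,\dots$, with multiplicities $d_\nu=\nu^2-1$ and projections $\Pi_\nu$. The eigenspaces are inequivalent irreducible representations of $SO(4)$. Their spins are $(\frac n2-1,\frac n2)$ for $\nu=n>0$, and the reverse for $\nu=-n$.

We use the space $\ell^2$ with inner product $(f,g)=\sum d_\nu\bar f_\nu g_\nu$. By Schur's lemma,

$$\langle Sw(C)S^*\rangle=(Kw)(C),\qquad\langle S^*w(C)S\rangle=(K^\dagger w)(C),\tag{4.1}$$

where $K^\dagger$ is the adjoint of the nonnegative matrix

$$K_{\nu\nu'}=d_\nu^{-1}\big\langle\|\Pi_\nu S\Pi_{\nu'}\|_{\rm HS}^2\big\rangle .$$

Equation (2.4) gives $K1=1+2b$ and $K^\dagger1=1+2\tilde b$, where $b_\nu=\sum_{\nu\nu'<0}K_{\nu\nu'}$ and $\tilde b$ is the same sum for $K^\dagger$.

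By independence, the mean occupations after $t$ pulses satisfy $2n^{(t)}+1=K^t1$. Hence

$$n^{(t+1)}=Kn^{(t)}+b,\qquad\langle N_{t+1}\rangle-\langle N_t\rangle=(1,b)+2(\tilde b,n^{(t)}).\tag{4.2}$$

### B. High frequencies: blueshift

Extend the generator in (2.3) by zero on gradient fields. It becomes a first-order pseudodifferential operator whose principal symbol has the simple eigenvalues $0$ and $\pm(h^{ij}\xi_i\xi_j)^{1/2}$. Let $\kappa_\pm$ be the time-$\tau$ maps of the Hamiltonian flows of the last two.

We use Egorov's theorem for strictly hyperbolic systems [14] in the following form. The propagator and its inverse preserve every Sobolev space. If $X$ is pseudodifferential and commutes with $\Pi_\pm$, then $SXS^{-1}$ is pseudodifferential of the same order. Its principal symbol on each eigenline is that of $X$ transported by the corresponding flow. The same holds with $S$ and $S^{-1}$ exchanged. The estimates are uniform for bounded families of coefficients and symbols, and the dependence on parameters is smooth.

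In the construction of $SXS^{-1}$, the entries between different eigenlines are fixed algebraically at each order, and the diagonal entries solve transport equations. Near the end of a pulse the generator is $C$, so $SXS^{-1}$ is block diagonal up to a smoothing operator. For $X=\Pi_+$ it is also idempotent and has the principal symbol of $\Pi_+$. It therefore equals $\Pi_+$ up to a smoothing operator, and the same holds for $\Pi_-$.

It follows that $\Pi_\mp S\Pi_\pm$, $SS^*-1$ and $S^*S-1$ are smoothing. Thus $N_t$ is finite, and $b$ and $\tilde b$ decrease faster than any power of $|\nu|$.

For a unit covector let $e^Z=|\kappa_+(x,\xi)|$ be the frequency ratio across a pulse, and put

$$\vartheta(a)=\langle e^{-aZ}\rangle .$$

This is independent of $(x,\xi)$, because $SO(4)$ is transitive on unit covectors. Reversing $\xi$ shows that $\kappa_-$ gives the same function.

The maps $\kappa_\pm$ are homogeneous and preserve phase-space volume. They therefore preserve the integral over unit covectors of any function homogeneous of degree $-3$. Applying this to $|\kappa_\pm^{-1}|^{-a}|\xi|^{a-3}$ gives $\langle|\kappa_\pm^{-1}|^{-a}\rangle=\vartheta(3-a)$ on unit covectors. In particular $\vartheta(0)=\vartheta(3)=1$. By assumption 4, $\vartheta$ is strictly convex, so

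$$\vartheta(a)<1\quad(0<a<3),\qquad v\equiv\langle Z\rangle=-\vartheta'(0)>0,\qquad\vartheta(-1)>1.\tag{4.3}$$

Let $u_a(\nu)=|\nu|^{-a}$. Egorov's theorem, together with $S^*=JS^{-1}J$ and (4.1), gives

$$K^\dagger u_a=[\vartheta(a)+O(|\nu|^{-1})]u_a,\qquad Ku_a=[\vartheta(3-a)+O(|\nu|^{-1})]u_a,\tag{4.4}$$

uniformly for bounded $a$.

Recall the Schur test: if $w>0$, $Kw\le cw$ and $K^\dagger w\le cw$, then $\|K\|\le c$. With $w=u_{3/2}$ it shows that $K$ is bounded. It also shows that the block $|\nu|,|\nu'|>R$ has norm at most $\vartheta(3/2)+O(1/R)$. The rest of $K$ has finite rank. Hence every spectral point of modulus greater than $\vartheta(3/2)<1$ is a pole of the resolvent. Similar uses of Egorov's theorem for random diffeomorphisms appear in [15].

### C. The growth laws

Let $r$ be the spectral radius of $K$. We use the Perron-Frobenius theory of positive operators [16].

**The case $r>1$.** Here $r$ is an eigenvalue with an eigenvector $y\ge0$. Since $y\in\ell^2$ is bounded, $K^t1\ge c\,r^ty$ with $c>0$. Equation (4.2) supplies the matching upper bound, so $t^{-1}\ln\langle N_t\rangle\to\ln r$.

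**The case $r=1$.** The spectrum on the unit circle consists of finitely many poles, so $\|K^t\|$ and $\langle N_t\rangle$ grow at most polynomially. If $K$ is irreducible these poles are simple. The eigenvalue $1$ is then simple, with strictly positive right and left eigenvectors $y,\tilde y$, normalized by $(\tilde y,y)=1$. For $b\neq0$, Eq. (4.2) gives $\langle N_t\rangle\sim(\tilde b,y)(\tilde y,b)\,t^2$.

**The case $r<1$.** Now $n^{(t)}$ increases to $n^\infty=(1-K)^{-1}b$, exponentially fast in $\ell^2$. Therefore

$$\langle N_t\rangle=\Phi t+O(1),\qquad\Phi=(1,b)+2\big(\tilde b,(1-K)^{-1}b\big).\tag{4.5}$$

The same law holds in almost every realization. Label the pulse propagators $S_j$, and put $A_j=S_jS_j^*-1$, $\tilde A_j=S_j^*S_j-1$ and $U_{ts}=S_t\cdots S_{s+1}$. Telescoping in (2.5) gives

$$2(N_{t+1}-N_t)=\operatorname{Tr}A_{t+1}+\sum_{s=1}^t\operatorname{Tr}\big(\tilde A_{t+1}U_{ts}A_sU_{ts}^*\big).\tag{4.6}$$

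The operators $\Omega A_j\Omega$ and $\Omega\tilde A_j\Omega$ have nonrandom bounds. The mean modulus of a term in the sum is therefore at most a constant times

$$\big\langle\|\Omega^{-1}U_{ts}\Omega^{-1}\|_{\rm HS}^2\big\rangle=(u_2,K^{t-s}u_2).$$

This decays exponentially in $t-s$, because $u_2\in\ell^2$.

Extend the pulses to negative times and the sum in (4.6) to $s=-\infty$. The result is a stationary, ergodic, integrable sequence with mean $2\Phi$. Its difference from (4.6) is almost surely summable over $t$. Birkhoff's theorem gives $N_t/t\to\Phi$ almost surely.

We can also find the spectrum when $\Phi>0$. For $0<a\le1$, Eq. (4.4) bounds $K^\dagger u_a$ by $cu_a$, with $c<1$, plus a finitely supported function. By (4.2), $(u_a,n^{(t)})$ is then bounded in $t$, so $(u_a,n^\infty)$ is finite. Pairing $n^\infty=Kn^\infty+b$ with $u_a$ gives

$$[1-\vartheta(a)]\,(u_a,n^\infty)=(u_a,b)+\big(K^\dagger u_a-\vartheta(a)u_a,\ n^\infty\big).$$

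As $a\to0$, the function $K^\dagger u_a-\vartheta(a)u_a$ tends pointwise to $2\tilde b$ and is dominated by a multiple of $u_1$. Hence $(u_a,n^\infty)\sim\Phi/(va)$. Karamata's Tauberian theorem, in the variable $\ln|\nu|$, gives

$$\sum_{|\nu|\le\omega}d_\nu n_\nu^\infty\sim\frac{\Phi}{v}\ln\omega\qquad(\omega\to\infty).\tag{4.7}$$

Finally, by (4.4) the mean energy $\mathcal E_t=(|\nu|,n^{(t)})$ obeys $\mathcal E_{t+1}=\vartheta(-1)\mathcal E_t+O(\langle N_t\rangle+1)$. Each level holds a bounded mean number of photons, so $\mathcal E_t/\langle N_t\rangle\to\infty$. Thus $\mathcal E_{t+1}/\mathcal E_t\to\vartheta(-1)>1$.

**Result 2.** *Under assumptions 1–4, the mean photon number grows exponentially if and only if $r>1$, and its rate is then $\ln r$ per pulse. At $r=1$ the growth is at most polynomial, and it is quadratic if $K$ is irreducible and $b\ne0$. For $r<1$, $N_t/t\to\Phi$ in the mean and almost surely. If moreover $\Phi>0$, the photons form the scale-invariant spectrum (4.7) while their mean energy grows exponentially.*

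## V. Weak Metric Stochasticity: The Threshold and the Noise Spectrum

### A. The criterion

Replace $m$ by $gm$, and let $\hat m(\omega)=\int_0^\tau e^{i\omega\eta}m\,d\eta$. First-order perturbation theory gives $K_{\nu\nu'}=g^2\Gamma_{\nu\nu'}/d_\nu+O(g^3)$ for $\nu\ne\nu'$, where

$$\Gamma_{\nu\nu'}=|\nu\nu'|\,\big\langle\|\Pi_\nu\hat m(\nu-\nu')\Pi_{\nu'}\|_{\rm HS}^2\big\rangle .$$

These rates are symmetric and decrease rapidly in $|\nu-\nu'|$. Equation (2.4) fixes the diagonal entries. Thus $K$ and $K^\dagger$ both equal $1+g^2L+O(g^3)$ entrywise, with

$$(Lf)_\nu=d_\nu^{-1}\sum_{\nu'}\Gamma_{\nu\nu'}\big[f_{\nu'}-\operatorname{sgn}(\nu\nu')f_\nu\big].\tag{5.1}$$

For real $f$,

$$(f,Lf)=-\frac12\sum_{\nu\nu'>0}\Gamma_{\nu\nu'}(f_\nu-f_{\nu'})^2+\frac12\sum_{\nu\nu'<0}\Gamma_{\nu\nu'}(f_\nu+f_{\nu'})^2.\tag{5.2}$$

The first sum describes scattering and the second pair creation. Define

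$$\Lambda=\sup\frac{(f,Lf)}{(f,f)}$$

over finitely supported $f$.

The entrywise expansion does not yet control $r$, since perturbation theory fails for $|\nu|\gtrsim1/g$. We need an estimate uniform in frequency.

Write $Z=gZ_1+O(g^2)$ and assume $\mathcal D\equiv\langle Z_1^2\rangle/2>0$. The identity $\vartheta(3)=1$ gives $\vartheta(a)=1-a(3-a)\mathcal Dg^2+O(g^3)$. Put $u=u_{3/2}$. The smooth dependence on $g$ in Egorov's theorem gives

$$Lu=\big[-\tfrac94\mathcal D+O(|\nu|^{-1})\big]u.\tag{5.3}$$

It also gives, for any fixed $w$ that differs from $u$ at finitely many levels,

$$Kw=w+g^2Lw+O(g^3)u,\tag{5.4}$$

uniformly in $\nu$, and likewise for $K^\dagger$.

Choose $\lambda\ge0$ with $\lambda>\Lambda$. By (5.3) there is a finitely supported $s\ge0$ with $(L-\lambda)u\le-2\mathcal Du+s$. Let $L_R$ be the submatrix of $L$ on $|\nu|\le R$, with $R$ beyond the support of $s$. Put $f=(\lambda-L_R)^{-1}s$, extended by zero.

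The matrix $\lambda-L_R$ is positive definite with nonpositive off-diagonal entries. Therefore $f\ge0$, and $\|f\|\le\|s\|/(\lambda-\Lambda)$. Moreover $(L-\lambda)f=-s+e$, where $e\ge0$ is supported on $|\nu|>R$. Summing over levels,

$$(1,e)=(L1,f)-\lambda(1,f)+(1,s)\le\|L1\|\,\|f\|+(1,s).$$

The right side is bounded independently of $R$, because $L1$ decreases rapidly. So $e_\nu\le{\rm const}/d_\nu$, which is below $\mathcal Du_\nu$ for $|\nu|>R$ once $R$ is large.

Fix such an $R$. Then $w=u+f$ satisfies $(L-\lambda)w\le-\mathcal Du$ and $u\le w\le{\rm const}\cdot u$. By (5.4) and the Schur test,

$$r\le1+g^2(\lambda-c)$$

for some $c>0$ and all small $g$.

Conversely, $r$ is at least the spectral radius of any finite principal submatrix of $K$. For a fixed submatrix this is $1+g^2\max\operatorname{spec}L_R+o(g^2)$, and $\max\operatorname{spec}L_R\to\Lambda$ as $R\to\infty$. We take $\lambda=0$ if $\Lambda<0$, and let $\lambda$ decrease to $\Lambda$ if $\Lambda>0$.

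**Result 3.** *Suppose $\mathcal D>0$. If $\Lambda<0$, then $r<1$ for all sufficiently small $g\ne0$. If $\Lambda>0$, then $r=1+g^2\Lambda+o(g^2)$.*

### B. Index noise with a non-increasing spectrum

Expand $\phi=\sum\phi_{l\sigma}(\eta)Y_{l\sigma}(x)$ in real orthogonal harmonics of equal norm at each $l$, with $\sum_\sigma Y_{l\sigma}^2=1$. The power spectrum is $P_l(\omega)=\langle|\hat\phi_{l\sigma}(\omega)|^2\rangle$. By isotropy,

$$\Gamma_{\nu\nu'}=\sum_lP_l(\nu-\nu')\,\gamma_l(\nu,\nu'),\qquad\gamma_l=|\nu\nu'|\sum_\sigma\|\Pi_\nu Y_{l\sigma}\Pi_{\nu'}\|_{\rm HS}^2.\tag{5.5}$$

Here $Z_1=\int\partial_\eta\phi\,d\eta$ along a great circle. The addition theorem for the harmonics gives

$$\mathcal D=\frac12\sum_l\frac1{l+1}\sum_{\omega=-l,-l+2,\dots,l}\omega^2P_l(\omega).\tag{5.6}$$

The harmonics have spins $(l/2,l/2)$. By the triangle rules, scattering involves only $|\nu-\nu'|=l,l-2,\dots$. Pair creation requires $l\ge2$ and involves only $|\nu-\nu'|=l+2,l+4,\dots$.

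For $l\ge1$, let $p_l$ be the least value of $P_l$ at the nonzero scattering frequencies. Suppose

$$P_l(\omega)\le p_l\qquad\text{for }l\ge2,\quad\omega=l+2,l+4,\dots\tag{5.7}$$

The signs in (5.2) then give $(f,Lf)\le\sum_{l\ge1}p_l(f,L_lf)$, where $L_l$ is the operator (5.1) with $\Gamma=\gamma_l$.

As in Sec. III, we test $L_l$ on $u_1=1/|\nu|$. Put $n=|\nu|$. Completeness and the identity $\sum_\sigma Y_{l\sigma}\operatorname{curl}Y_{l\sigma}=\operatorname{curl}$ give

$$\sum_{\nu'}\frac{\gamma_l}{|\nu'|}=n\Big(d_\nu-\sum_\sigma\|QY_{l\sigma}\Pi_\nu\|_{\rm HS}^2\Big),\qquad\sum_{\nu'}\operatorname{sgn}(\nu\nu')\,\gamma_l=n^2d_\nu .$$

Hence

$$(L_lu_1)_\nu=-\frac n{d_\nu}\sum_\sigma\|QY_{l\sigma}\Pi_\nu\|_{\rm HS}^2.\tag{5.8}$$

For $F$ in level $\nu$, we have $\|QY_{l\sigma}F\|=\|(-\Delta)^{-1/2}(\nabla Y_{l\sigma}\cdot F)\|$. The scalar $\nabla Y_{l\sigma}\cdot F$ contains only harmonics of degree at most $l+n-2$, on which $-\Delta\le(l+n)(l+n-2)$. Isotropy also gives $\sum_\sigma|\nabla Y_{l\sigma}\cdot F|^2=\frac13l(l+2)|F|^2$. Therefore

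$$L_lu_1\le-\frac{n^2\,l(l+2)}{3(l+n)(l+n-2)}\,u_1\le-\frac23u_1 .$$

The last step uses $n/(l+n)\ge2/(l+2)$ and $n/(l+n-2)\ge1/l$.

Apply the inequality $2ff'\le f^2u_1'/u_1+f'^2u_1/u_1'$ to the off-diagonal terms of $(f,L_lf)$, where a prime denotes the value at $\nu'$. This gives

$$(f,L_lf)\le-\tfrac23(f,f).\tag{5.9}$$

If some $p_l>0$, then $\mathcal D>0$ by (5.6), and Results 2 and 3 apply.

**Result 4.** *If (5.7) holds and some $p_l>0$, then $\Lambda\le-\frac23\sum_{l\ge1}p_l<0$. For sufficiently weak noise the photon number then grows at most linearly, in the mean and almost surely. This includes every index noise whose spectra $P_l(\omega)$ are non-increasing in $|\omega|$, with $P_l(l)>0$ for some $l\ge1$.*

### C. An exact threshold

Both regimes occur within index noise. In a left-invariant frame, level $\nu$ has orbital spin $j$ and total spin $I$. These are $(j,I)=(\frac n2-1,\frac n2)$ for $\nu=n$, and $(\frac n2,\frac n2-1)$ for $\nu=-n$. The standard recoupling formula and the tabulated $6j$ symbols with one unit entry [17] give, whenever the triangle rules hold,

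$$\gamma_l=\frac{|\nu\nu'|\,d_\nu d_{\nu'}}{l+1}\begin{Bmatrix}j&I&1\\ I'&j'&l/2\end{Bmatrix}^2=\frac{[(\nu+\nu')^2-l^2]\,[(\nu+\nu')^2-(l+2)^2]}{16(l+1)}.$$

For $l=2$, the only off-diagonal couplings are

$$c_n\equiv\gamma_2(\pm n,\pm(n+2))=\tfrac13(n-1)n(n+2)(n+3),\qquad\gamma_2(n,-n)=\tfrac43 .$$

Consider the quadrupole pulse

$$\phi=\Theta(\eta)\,(\alpha\cos2\eta+\beta\cos4\eta)\sum_\sigma\zeta_\sigma Y_{2\sigma}(x),\qquad\alpha\ne0.\tag{5.10}$$

Here $\zeta$ is uniform on the unit sphere in nine dimensions, and $\Theta$ is a smooth bump supported in $(0,\tau)$ whose $2\pi$-translates sum to one. At nonnegative integer frequencies only $P_2(2)$ and $P_2(4)$ are nonzero, and their ratio is $P_2(4)/P_2(2)=\beta^2/\alpha^2$. The form (5.2) becomes

$$(f,Lf)=-P_2(2)\sum_\pm\sum_{n\ge2}c_n\big(f_{\pm(n+2)}-f_{\pm n}\big)^2+\tfrac43P_2(4)\,(f_2+f_{-2})^2.$$

One checks that $1/c_n=\rho_n-\rho_{n+2}$, with $\rho_n=1/[2n(n^2-1)]$. The sum of $1/c_n$ over even $n$ is therefore $1/12$. By the Cauchy-Schwarz inequality, the scattering sum is at least

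$$12(f_2^2+f_{-2}^2)\ge6(f_2+f_{-2})^2,$$

and finitely supported $f$ come arbitrarily close to equality. Thus $\Lambda>0$ if $\frac43P_2(4)>6P_2(2)$.

If instead $\frac43P_2(4)<6P_2(2)$, the form is at most a negative multiple of the scattering sum. That sum is at least $\frac23(f,f)$ by (5.9), so $\Lambda<0$.

**Result 5.** *For the pulses (5.10) at sufficiently small amplitude, the mean photon number grows exponentially if $\beta^2>\frac92\alpha^2$, and at most linearly if $\beta^2<\frac92\alpha^2$.*

## VI. Discussion

Time-dependent metric stochasticity does not by itself make particle creation exponentially unstable. For white index noise the occupations saturate at every strength. For smooth noise there is a threshold, and weak index noise can cross it only if, in some multipole, its power at a pair-creating frequency exceeds its power at a scattering frequency. Below the threshold the energy still grows exponentially. That growth comes from the blueshift of a linearly increasing number of photons, so it is not evidence of exponential particle production.

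Calculations with finitely many modes miss this effect. If the levels above a cutoff are deleted from (2.3), the sums in (5.2) run only over the retained levels. A constant $f$ then makes the form positive whenever any pair can be created. Every such truncation is exponentially unstable in the mean at weak noise, even when the full system is not. The limits of long time and large cutoff do not commute.

There is no conflict with [6], where the noise is a mass term and growth is measured in the energy norm. Metric noise acts on the highest derivatives, and this produces the frequency-independent blueshift behind (4.4). The second-order results [7,8] correspond to the source term $b$ in (4.2).

We have treated a test field with statistically homogeneous and isotropic noise that is white or consists of independent pulses. Above the threshold we have proved exponential growth of the mean, which is the quantity considered in [2], but not of a typical realization. The borderline case $\Lambda=0$ is left open. The static and black hole problems of [2] are not addressed here.

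## References

[1] L. Parker, Phys. Rev. **183**, 1057 (1969); Ya. B. Zel'dovich and A. A. Starobinsky, Sov. Phys. JETP **34**, 1159 (1972).

[2] B. L. Hu and K. Shiokawa, Phys. Rev. D **57**, 3474 (1998), gr-qc/9708023.

[3] V. Zanchin, A. Maia Jr., W. Craig and R. Brandenberger, hep-ph/9709273.

[4] M. A. Amin and D. Baumann, JCAP **02** (2016) 045.

[5] R. Carminati, H. Chen, R. Pierrat and B. Shapiro, Phys. Rev. Lett. **127**, 094101 (2021).

[6] V. Zanchin, A. Maia Jr., W. Craig and R. Brandenberger, hep-ph/9901207.

[7] J. A. Frieman, Phys. Rev. D **39**, 389 (1989); R. Martín and E. Verdaguer, gr-qc/9904021.

[8] R. Garani, M. Redi and A. Tesi, arXiv:2502.12249; M. Redi and A. Tesi, arXiv:2606.28297.

[9] E. Fermi, Phys. Rev. **75**, 1169 (1949).

[10] V. V. Dodonov and A. B. Klimov, Phys. Rev. A **53**, 2664 (1996).

[11] J. Plebanski, Phys. Rev. **118**, 1396 (1960); B. Mashhoon, Phys. Rev. D **8**, 4297 (1973).

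[12] S. Deser and C. Teitelboim, Phys. Rev. D **13**, 1592 (1976).

[13] Y. Le Jan and O. Raimond, Ann. Probab. **30**, 826 (2002).

[14] M. E. Taylor, *Pseudodifferential Operators* (Princeton, 1981), Chs. IV, VIII and IX; H. O. Cordes, J. Funct. Anal. **48**, 285 (1982).

[15] J. Bedrossian, P. Flynn and S. Punshon-Smith, arXiv:2410.19251; J. DeWitt and D. Dolgopyat, arXiv:2503.06855.

[16] H. H. Schaefer, *Banach Lattices and Positive Operators* (Springer, 1974), Ch. V.

[17] A. R. Edmonds, *Angular Momentum in Quantum Mechanics* (Princeton, 1957), Ch. 7 and Table 5.
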